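# Two-Round Voting under Aggregate Uncertainty

Claude

*Autonomous unpublished manuscript*

## Abstract

Voters choose between two alternatives whose merits depend on a hidden state. Feddersen and Pesendorfer (1997) showed that a large election generally misses the fully informed outcome once the distribution of preferences is also uncertain. We show that a poll before the vote removes this failure, if its result is announced with a vanishing amount of suitably chosen noise. Answering the poll truthfully and then voting sincerely is an *exact* sequential equilibrium, and it reaches the informed majority decision with probability tending to one.

The theorem allows any finite set of preference classes, including antagonistic ones, an arbitrary prior on their shares, and a multidimensional continuum of states. Its main hypotheses are that all classes draw signals from the same distribution and that the shares are boundedly correlated with the state. If either is dropped, there are environments in which no mechanism does appreciably better than a coin toss. Finally, for arbitrary priors, we characterize when any mechanism can reach the informed majority decision. Under two nondegeneracy conditions, two-round voting succeeds whenever any mechanism does.

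## 1 Introduction

Can a population make an informed decision without knowing its own composition? Suppose a town votes on a sea wall. The wall's value depends on the flood risk, of which each resident has a noisy impression. Owners on the shore want the wall in any event, and some inland taxpayers oppose it in any event. The others want it if the risk exceeds a personal threshold. The goal is the *informed majority decision*: the alternative that would win if the risk were public.

When the distribution of preferences is known, strategic voting can achieve this goal [Feddersen and Pesendorfer 1997; Han et al. 2023], although the equilibria are intricate. Han, Schoenebeck, Tao, and Xia [2025] showed that a preliminary poll allows much simpler behavior. Undecided voters reveal their signals in the poll and then vote sincerely. Their model has two states and known group sizes, and their equilibrium is approximate.

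Group sizes are rarely known, and this is a serious obstacle. Feddersen and Pesendorfer [1997] proved that under such *aggregate uncertainty*, elections generally do not aggregate information.

**Example 1 (An electorate of unknown composition).** The risk is high or low with equal probability. Each voter receives signal $h$ with probability $0.6$ if it is high and $0.4$ if it is low, and signal $l$ otherwise. *Friendly* voters always want to accept, *unfriendly* voters always want to reject, and *contingent* voters want to accept exactly when the risk is high. The contingent share is $0.2$. The friendly share is uniform on $[0.31,0.49]$, independently of the risk.

Strong support may now mean a high risk or many friendly voters. Asking everyone for a signal does not resolve this, since friendly voters would say $h$ and unfriendly voters would say $l$. ∎

> **Can natural behavior be an exact equilibrium that reaches the informed majority decision, when both the state and the electorate are uncertain?**

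### 1.1 Our Contribution

We answer this question positively. In our mechanism, a poll asks each voter for her preference class and her signal. The pollster publishes a slightly randomized assessment of the state, and an ordinary majority vote decides.

Our main result (Theorem 1) is that truthful answers followed by sincere votes form an exact sequential equilibrium whose error probability tends to zero. Preferences need not be monotone, and the prior needs no smoothness. If no class or signal is redundant, each voter strictly prefers to answer truthfully (Theorem 2).

We then consider arbitrary priors over type distributions and arbitrary mechanisms. Theorem 3 gives a necessary and sufficient condition for reaching the informed majority decision. Proposition 2 shows that the condition can fail even when the pooled information determines the state. Theorem 4 shows that, in nondegenerate environments, further rounds and mediators cannot reach the informed majority decision where two-round voting cannot.

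The main difficulty is the continuum of states. With finitely many states, a lie changes the pollster's estimate with exponentially small probability, and small rewards outweigh it. With a continuum, the effect has order $1/n$, while consulting a random voter with probability $\varepsilon$ supplies an incentive of only order $\varepsilon/n$.

Our key lemma concerns the combinations of lies that small noise cannot deter. It shows that they cannot move the apparent state at any point where some class is indifferent. These are the only points at which a small move could change the decision.

### 1.2 Related Work and Discussion

Austen-Smith and Banks [1996] observed that informative voting is often not an exact equilibrium. Besides aggregate uncertainty, known obstacles to one-round aggregation include non-monotone preferences [Bhattacharya 2013] and state spaces that are rich relative to the signals [Barelli et al. 2022]. Theorem 1 allows all three together.

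Coughlan [2000] obtains truthful straw polls when preferences are close. Morgan and Stocken [2008] study a policy maker who polls citizens about a continuous state, and show that full revelation fails in large polls. Gerardi and Yariv [2007] support the outcome of deliberation by making no voter pivotal. We adapt their device in Theorem 4.

The closest positive result is due to Gerardi, McLean, and Postlewaite [2009]. With finitely many states, they extract information from many biased experts by slightly distorting the decision. Laslier and Weibull [2013] also use a small randomization to induce informative voting. The idea of buying truthfulness with small distortions comes from these papers. We determine when it survives a continuum of aggregate states, and we leave the decision to the voters.

Non-monotone rules for biased experts appear in Wolinsky [2002]. Best et al. [2025] analyze large-population incentive constraints when signals are unconditionally independent. Our duality argument is in the spirit of Crémer and McLean [1988] and of the undetectable deviations of Rahman [2012]. Those two papers use payments, which are unavailable here.

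Schoenebeck and Tao [2021], Deng et al. [2024], and Han et al. [2023, 2025] study approximate *strong* equilibria with known shares. That concept resists coalitions but ignores a single voter's vanishing gain, so it is incomparable with ours. Schoenebeck and Tao also prove an impossibility result for strongly truthful mechanisms when the shares are unknown.

Our results have three limitations. The pollster knows the prior and commits to an announcement rule. We construct a good equilibrium and do not exclude bad ones. The set of preference classes is finite, whereas Feddersen and Pesendorfer use a continuum.

## 2 Preliminaries

**Environments.** There are $n$ agents and two alternatives, $\mathbf A$ and $\mathbf R$. An *environment* consists of a finite type set $T$, a prior $\pi$ on the simplex $\Delta(T)$, and bounded Borel functions $u_t:\Delta(T)\to\mathbb R$. None of these depends on $n$.

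Nature draws an unobserved $p\sim\pi$, then draws the agents' private types independently from $p$. Type $t$ receives $u_t(p)$ if $\mathbf A$ wins and $0$ otherwise.

**Informed Majority Decision.** The *stance* at $p$ is $z(p)=(\operatorname{sgn}u_t(p))_{t\in T}$. Let $Z$ be the set of stances with positive probability. We assume throughout that, almost surely, all $p_t>0$, all $u_t(p)\ne0$, and $p\cdot z(p)\neq0$. The informed majority decision is $\mathbf A$ if $p\cdot z(p)>0$, and $\mathbf R$ otherwise.

**Mechanisms and Fidelity.** A *mechanism* is any finite game without payments that selects an alternative. It may involve many rounds, chance moves, or a mediator, and may depend on $n$ and the environment. The *fidelity* of a strategy profile is its probability of selecting the informed majority decision. A sequence of mechanisms *reaches* that decision if it has exact Bayes Nash equilibria whose fidelity tends to $1$.

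### 2.1 Jury environments

In our main setting, a type is a pair $(x,s)\in T=X\times S$ of a preference class and a signal. The aggregate state is a pair $(f,q)$. The *composition* $f\in\Delta(X)$ gives the shares of the classes. The world state is identified with the signal distribution $q\in\Delta(S)$ that it generates.

**Definition 1.** A *jury environment* satisfies the following conditions.

- **(J1) Common signals.** We have $p=f\otimes q$. The utility of type $(x,s)$ is $u_x(q)$, where $u_x$ is Lipschitz.
- **(J2) Bounded correlation.** There are probability measures $\mu$ on $\Delta(X)$ and $\nu$ on $\Delta(S)$, and a constant $\kappa\ge1$, such that the law of $(f,q)$ lies between $\kappa^{-1}\mu\otimes\nu$ and $\kappa\,\mu\otimes\nu$.
- **(J3) The state matters.** For almost every $f$, the margin $f\cdot z$ takes both signs as $z$ ranges over $Z$.

Here stances are indexed by $X$ and written $z(q)$, so that $p\cdot z=f\cdot z$.

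The Lipschitz condition is automatic with finitely many world states. Condition (J2) holds whenever $f$ and $q$ are independent. The measures $\mu$ and $\nu$ may be atomic, continuous, or singular. Condition (J3) corresponds to the assumption of Han et al. [2025] that neither friendly nor unfriendly agents form a majority. Example 1 is a jury environment.

## 3 Equilibria in One-Round Voting

In a majority vote, $\mathbf A$ wins if it receives more than $n/2$ votes. The following simple instance of the Feddersen–Pesendorfer failure covers all equilibria in undominated strategies.

**Proposition 1.** *In Example 1, every one-round profile in which friendly and unfriendly agents vote for their preferred alternatives has fidelity at most $11/18+o(1)$.*

*Proof.* Let $c_\omega$ be the probability that a contingent agent votes for $\mathbf A$ in state $\omega$, averaged over agents. Then $|c_{\rm high}-c_{\rm low}|\le0.2$. The vote share of $\mathbf A$ concentrates at $f_F+0.2c_\omega$, where the friendly share $f_F$ is uniform on an interval of length $0.18$. The probabilities that $\mathbf A$ wins in the two states therefore differ by at most $0.04/0.18+o(1)$. So the fidelity is at most $\frac12+\frac19+o(1)$. ∎

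Applied to the poll count, the same calculation bounds the "informative + threshold" profiles of Han et al. [2025] with a common threshold.

## 4 Two-Round Voting and Equilibria

A *tally* $N\in\mathbb Z_{\ge0}^T$ records how many agents report each type. An *announcement rule* maps each tally to a distribution over a finite set of public messages.

> **Algorithm 1: Two-round voting with an announcement rule**
> 1. Each agent learns her type.
> 2. **Poll.** Each agent privately reports a type.
> 3. The pollster applies the announcement rule to the tally and publishes the message.
> 4. **Vote.** A majority vote between $\mathbf A$ and $\mathbf R$ determines the winner.

**The "informative + sincere" profile.** Each agent reports her true type. She then votes for the alternative with the higher expected utility, given her type, her report, and the announcement.

Every profile of the other agents' reports has positive probability, so Bayes' rule determines an agent's beliefs even after her own misreport. Optimality of every report and vote under these beliefs therefore gives a sequential equilibrium.

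### 4.1 Equilibria in Two-Round Voting

**Theorem 1 (Exact "informative + sincere" equilibrium).** *In every jury environment there are announcement rules, with messages in $Z$, such that*

1. *for all sufficiently large $n$, the "informative + sincere" profile is a sequential equilibrium; and*
2. *its fidelity tends to $1$.*

*The announcement equals the true stance with probability tending to $1$. After announcement $z$, an agent of class $x$ strictly prefers the alternative indicated by $z_x$. She would still do so if she learned every other agent's class.*

Voters thus need no calculation. They answer honestly, hear which classes are estimated to benefit from $\mathbf A$, and vote accordingly.

**Theorem 2 (Strict incentives).** *Suppose also that every two classes disagree in some stance in $Z$, and that no ratio $q_s/q_{s'}$ with $s\neq s'$ is almost surely constant. Then the rules in Theorem 1 can be chosen so that every misreport strictly lowers the agent's expected utility, however she votes afterwards.*

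**Example 2.** In Example 1, let $n$ be odd. With probability $1-\varepsilon$, announce the state favored by most reported signals. With probability $\varepsilon$, announce the state *opposite* to one uniformly chosen reported signal.

In either state, the other agents' signals are tied with probability $b=\binom{n-1}{(n-1)/2}0.24^{(n-1)/2}$. Changing a report from $l$ to $h$ changes the probability of announcing "high" by $(1-\varepsilon)b-\varepsilon/n$. This is zero for the exponentially small value $\varepsilon=nb/(1+nb)$, so nobody gains by lying. ∎

This construction fails when the signal frequency $\omega$ ranges over an interval. If "high" is announced with probability $G(\omega)$, one signal has influence $G'(\omega)/n$, which cannot vanish identically. Our general rule also uses the reported classes and the way they are paired with reported signals.

### 4.2 Proof Sketch for Theorems 1 and 2

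We first solve a limiting problem. A *rule* is a polynomial map $K:\mathbb R^T\to\mathbb R^Z$ whose coordinates sum to $1$ and are positive on $\Delta(T)$. A *perturbation* is a polynomial map whose coordinates sum to $0$. The norm $\|\cdot\|_\infty$ is taken over $\Delta(T)$.

Let $J$ be the set of ordered pairs of distinct types. Up to a positive scaling, the limiting gain of type $t$ from reporting $t'$ is

$$D_{tt'}(K)=\mathbb E\Big[p_tu_t(p)\sum_{z\in Z}\mathbf 1[f\cdot z>0]\,(\partial_{t'}-\partial_t)K_z(p)\Big].\tag{1}$$

A *deviation* is a vector $\lambda\in\mathbb R_{\ge0}^J$. Writing $e_t$ for the unit vectors, put

$$D_\lambda=\sum_{j\in J}\lambda_jD_j,\qquad V_\lambda(p)=\sum_{(t,t')\in J}\lambda_{tt'}\,p_tu_t(p)\,(e_{t'}-e_t).\tag{2}$$

The field $V_\lambda$ is the utility-weighted displacement of the reports. Denote its marginals on $X$ and $S$ by $\dot f$ and $\dot q$. We regard $f$ and $q$ themselves as the marginals of $p$, and hence as linear functions on $\mathbb R^T$.

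Call $\lambda$ *undetectable* if $|D_\lambda(P)|\le C\|P\|_\infty$ for some $C$ and all perturbations $P$. Any other deviation can be penalized heavily by arbitrarily small noise. Call $\lambda$ *null* if one can take $C=0$. Let $J_0$ be the union of the supports of the null deviations.

The first lemma says that only undetectable deviations matter. It holds for any finite sets $Z$ and $J$ and any linear functionals $D_j$ that vanish on constant maps.

**Lemma 1.** *Let $\operatorname{err}$ be a convex, $\|\cdot\|_\infty$-continuous function from rules to $[0,1]$. Suppose that for every undetectable $\lambda$ there are rules $K^r$ with $\operatorname{err}(K^r)\to0$ and $\limsup_r D_\lambda(K^r)\le0$. Then for every $\varepsilon\in(0,1)$ there is a rule $K$ with*

$$\operatorname{err}(K)<\varepsilon,\qquad D_j(K)=0\ \ (j\in J_0),\qquad D_j(K)<0\ \ (j\notin J_0).$$

The second lemma is the main step. Let $Q$ be the support of $\nu$, and let

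$$Q_0=\{q\in Q: u_x(q)=0\text{ for some }x\}.$$

**Lemma 2.** *If $\lambda$ is undetectable and $Q_0\ne\emptyset$, then there is a constant $C$ such that $|\dot q|\le C\operatorname{dist}(q,Q_0)$ almost surely.*

An undetectable deviation must shift the signal distribution equally in every class. An indifferent class contributes nothing to (2), so its signals can shift only through infiltration by other classes. An absorbing Markov chain argument shows that such a shift would be detectable.

The stance changes only across $Q_0$. Smoothing it at scale $\delta$ creates gradients of order $1/\delta$, but only where $\dot q=O(\delta)$, and that region has vanishing probability.

**Lemma 3.** *There are smooth maps $\zeta^\delta:\mathbb R^S\to\Delta(Z)$ such that, as $\delta\to0$, the following hold for every $z\in Z$:*

- *$\zeta_z^\delta(q)\to\mathbf 1[z(q)=z]$ almost surely;*
- *$\mathbb E|\dot q\cdot\nabla\zeta_z^\delta(q)|\to0$ for every undetectable $\lambda$.*

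Lemmas 1 and 3 solve the limiting problem. Its strict inequalities persist for large $n$. The next lemma lets us restore its equalities exactly.

**Lemma 4.** *Let $\lambda$ be null.*

- *(a) If $\lambda_{(x,s),(x',s')}>0$, then $z_x=z_{x'}$ for all $z\in Z$.*
- *(b) $\mathbb E[V_\lambda\cdot\nabla G]=0$ for every $C^1$ function $G$.*

In the second round, whether an agent is pivotal depends only on the announcement and the other agents' classes. By (J2), those classes carry boundedly much information about $q$, so they cannot overturn an accurate announcement. For Theorem 2 we show that $J_0$ is empty. Full proofs are in Appendix A.

## 5 Two-Round Voting Is as Powerful as Any Mechanism

We now allow every environment of Section 2. Signals may depend on preferences, and preferences may themselves carry information.

If $G(p)$ is the probability of choosing $\mathbf A$, the analogue of (1) is

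$$L_{tt'}(G)=\mathbb E\big[p_tu_t(p)(\partial_{t'}-\partial_t)G(p)\big],\qquad L_\lambda(G)=\mathbb E[V_\lambda\cdot\nabla G].$$

In this section, $\lambda$ is *undetectable* if $|L_\lambda(G)|\le C\|G\|_\infty$ for some $C$ and all polynomials $G$. By the Riesz representation theorem, there is then a unique finite signed measure $\sigma_\lambda$ on $\Delta(T)$ with $L_\lambda(G)=\int G\,d\sigma_\lambda$. One can read $\sigma_\lambda(\mathcal A)$ as the net flow of $V_\lambda\pi$ into $\mathcal A$.

**Theorem 3 (Characterization).** *Some sequence of mechanisms reaches the informed majority decision if and only if, for every undetectable $\lambda$, there is a Borel set $\mathcal A$ that agrees $\pi$-almost everywhere with $\{p:p\cdot z(p)>0\}$ and satisfies $\sigma_\lambda(\mathcal A)\le0$.*

If $\pi$ has finite support, an undetectable deviation has $V_\lambda=0$ at every atom, so the condition always holds. With a continuum of states it can fail badly.

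**Proposition 2.** *For every $\gamma>0$ there are environments of each of the following kinds in which, for every $n$, every equilibrium of every mechanism has fidelity at most $\frac12+\gamma$.*

- *(a) The class shares are known, but only friendly agents receive signals.*
- *(b) Conditions (J1) and (J3) hold, but the composition is a function of the world state.*

Thus neither common signals nor (J2) can be omitted from Theorem 1, even if arbitrary mechanisms are allowed.

**Theorem 4 (Two rounds suffice).** *Suppose that*

- *(i) for every $p$ in the support of $\pi$, the margin $p\cdot z$ takes both signs as $z$ ranges over $Z$; and*
- *(ii) for some $n$, some direct mechanism, of any fidelity, makes truthful reporting a strict equilibrium.*

*If any sequence of mechanisms reaches the informed majority decision, then Algorithm 1 with suitable announcement rules reaches it in the "informative + sincere" sequential equilibrium.*

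## 6 Conclusion and Future Work

In jury environments, a poll with a slightly noisy announcement overcomes uncertainty about the electorate and makes honest behavior exactly optimal. In general environments, undetectable deviations are the only obstruction to reaching the informed majority decision.

Our proof gives no convergence rate. For each $n$, the best rule that induces truthful reports and obedient votes solves a linear program with $O(n^{|T|-1})$ variables, and it would be useful to understand its value. Other open directions are a continuum of preference classes, more than two alternatives, and a pollster who cannot commit.

## Appendix A: Full Proofs

### A.1 Polynomials and Finite Electorates

For $g:T^n\to\mathbb R$, the function $G(p)=\mathbb E[g\mid p]=\sum g(t_1,\dots,t_n)\prod_ip_{t_i}$ is a polynomial. Differentiating gives

$$(\partial_{t'}-\partial_t)G(p)=\sum_{i=1}^n\mathbb E\big[g(t',t_{-i})-g(t,t_{-i})\mid p\big].\tag{3}$$

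The left side depends only on the values of $G$ on the simplex.

Conversely, let $G$ be a polynomial of degree at most $n$. Define $G^{[n]}(N)$ by replacing each monomial $p^\alpha$ with $\prod_t(N_t)_{\alpha_t}/(n)_{|\alpha|}$, where $(a)_k$ is the falling factorial. The factorial moments of the multinomial distribution give $\mathbb E[G^{[n]}(N)\mid p]=G(p)$.

For tallies $N$ of size $n$ and $N'$ of size $n-1$, we have

$$G^{[n]}(N)=G(N/n)+O(1/n),\tag{4}$$

$$n\big(G^{[n]}(N'+e_{t'})-G^{[n]}(N'+e_t)\big)=(\partial_{t'}-\partial_t)G(N'/n)+O(1/n).\tag{5}$$

The second estimate uses $(a+1)_k-(a)_k=k(a)_{k-1}$. Both are uniform over tallies and over polynomials with bounded degree and coefficients. We apply this construction to vector-valued maps coordinatewise.

### A.2 Proof of Lemma 1

Write $D=(D_j)_{j\in J}$, and let $W\subseteq\mathbb R^J$ be the image of the perturbations under $D$. Since $D$ vanishes on constants, it maps rules into $W$. Put

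$$U=\{D(K):K\text{ a rule},\ \operatorname{err}(K)<\varepsilon\},\qquad \mathcal C=W\cap\mathbb R_{\le0}^J.$$

The set $U$ is convex, and it is nonempty by the hypothesis for $\lambda=0$. It is open in $W$, because we can add to $K$ small perturbations from a finite-dimensional space that $D$ maps onto $W$. By Farkas' lemma, every linear functional on $W$ that is nonpositive on $\mathcal C$ has the form $w\mapsto\lambda\cdot w$ with $\lambda\ge0$.

Suppose $U\cap\mathcal C=\emptyset$. Separation gives $\lambda\ge0$ such that $D_\lambda(K)>0$ whenever $\operatorname{err}(K)<\varepsilon$. Fix one such $K$. For all perturbations $P$ of sufficiently small norm, both $K\pm P$ qualify, so $|D_\lambda(P)|<D_\lambda(K)$. Hence $\lambda$ is undetectable.

Since $\lambda$ is not null, a small perturbation of the uniform rule gives a rule $H$ with $D_\lambda(H)<0$. For large $r$, the rule $(1-\frac\varepsilon2)K^r+\frac\varepsilon2H$ then has error below $\varepsilon$ and negative $D_\lambda$. This is a contradiction, so there is $w^0\in U\cap\mathcal C$.

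If $w_j=0$ throughout $\mathcal C$, then Farkas' lemma gives $\lambda\ge0$ with $-w_j=\lambda\cdot w$ on $W$. Thus $\lambda+e_j$ is null and $j\in J_0$. Consequently some $w^1\in\mathcal C$ is negative in every coordinate outside $J_0$. For small $\eta>0$ we have $w^0+\eta w^1\in U$. Every element of $\mathcal C$ vanishes on $J_0$, being orthogonal to all null deviations. This point of $U$ therefore gives the required rule. ∎

### A.3 Proof of Lemma 2

Polynomials are dense in $C^1$ on compact sets, so the bound defining undetectability extends to $C^1$ perturbations. Put

$$m_{zz'}(f)=\mathbf 1[f\cdot z>0]-\mathbf 1[f\cdot z'>0].$$

If $P$ equals a $C^1$ function $\eta$ in coordinate $z$, equals $-\eta$ in coordinate $z'$, and vanishes elsewhere, then

$$D_\lambda(P)=\mathbb E[m_{zz'}\,V_\lambda\cdot\nabla\eta].\tag{6}$$

By (J3), almost surely some $m_{zz'}$ is nonzero.

**Step 1: Tangency.** We claim that for every $C^1$ function $\varphi$, we have $V_\lambda\cdot\nabla\varphi=0$ almost surely on $\{\varphi=0\}$.

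Apply (6) to the function $\eta\,\delta\arctan(\varphi/\delta)$, whose norm is $O(\delta)$. Undetectability and dominated convergence as $\delta\to0$ give

$$\mathbb E\big[m_{zz'}\,\eta\,\mathbf 1[\varphi=0]\,V_\lambda\cdot\nabla\varphi\big]=0.$$

Since $\eta$, $z$, and $z'$ are arbitrary, the claim follows.

**Step 2: Matrix form.** Treat $f$ and $q$ as row vectors. Let $\Lambda$ be the $T\times T$ matrix with off-diagonal entries $\lambda_{tt'}$ and zero row sums. Define $X\times X$ matrices

$$\Lambda^s(q)_{xx'}=\sum_{r\in S}q_r\Lambda_{(x,r),(x',s)},\qquad \Gamma=\sum_s\Lambda^s,$$

$$M=\operatorname{diag}(u(q))\,\Gamma,\qquad B^s=\operatorname{diag}(u(q))\,(\Lambda^s-q_s\Gamma).$$

They are Lipschitz in $q$. The matrix $\Gamma$ is a Markov generator: its rows sum to zero and its off-diagonal entries are nonnegative. For $x\ne x'$, all $\Lambda^s_{xx'}$ are nonnegative, so $M_{xx'}=0$ implies $B^s_{xx'}=0$.

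From (2) we get $(V_\lambda)_{\cdot,s}=f\operatorname{diag}(u)\Lambda^s$, and hence $\dot f=fM$ and $\dot q_s=fB^s\mathbf 1$. Apply Step 1 to $\varphi=p_{(x,s)}-f_xq_s$. This gives $(V_\lambda)_{(x,s)}=\dot f_xq_s+f_x\dot q_s$, that is,

$$fB^s(q)=\dot q_s\,f\quad\text{almost surely}.\tag{7}$$

**Step 3: Decomposing $\mu$.** For $d=1,\dots,|X|$ in turn, remove the subspaces chosen at earlier stages, and choose all $d$-dimensional linear subspaces that still have positive $\mu$-mass. Two subspaces chosen at the same stage intersect in a set of zero remaining mass, so each stage chooses countably many.

We obtain countably many pairs $(E,F)$, where $E$ is a chosen subspace and $F\subseteq E$ is its remaining part. The sets $F$ cover almost every $f$. Each has positive mass and meets every proper subspace of $E$ in a null set.

Fix one pair. Applying Step 1 to a basis of the linear forms in $f$ that vanish on $E$ shows that $fM(q)\in E$ almost surely on $\{f\in F\}$. By (J2) and Fubini's theorem, for $\nu$-almost every $q$, this property and (7) hold for $\mu$-almost every $f\in F$.

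For such a $q$, the subspace $\{v\in E:vM(q)\in E\}$ meets $F$ in positive mass, so it equals $E$. Likewise, one of the finitely many left eigenspaces of $B^s(q)$ meets $F$ in positive mass, so it contains $E$. Therefore

$$E\,M(q)\subseteq E,\qquad\text{and each }B^s(q)\text{ acts on }E\text{ as a scalar}.\tag{8}$$

Both conditions are closed in $q$. Hence (8) holds for *every* $q\in Q$.

**Step 4: The scalars vanish on $Q_0$.** Fix $q^*\in Q_0$ and a class $x^*$ with $u_{x^*}(q^*)=0$. Evaluate all matrices at $q^*$. Consider the continuous-time Markov chain on $X$ with generator $\widetilde\Gamma=\operatorname{diag}(|u|)\Gamma$. Every indifferent class is absorbing, and $M=\operatorname{diag}(\operatorname{sgn}u)\widetilde\Gamma$.

Let $Y$ be the set of transient states. The block $\widetilde\Gamma_{YY}$ is invertible and $u$ is nonzero on $Y$, so $M_{YY}$ is invertible. No recurrent state has a transition into $Y$, so $(vM)_Y=v_YM_{YY}$ for every $v$.

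Choose a strictly positive $f\in E$, which exists because $\mu(F)>0$. By (8), $M$ acts on $E$, and $E$ is the direct sum of the kernel and the image of $M^{|X|}$ on $E$. We can therefore write

$$f=v+wM,\qquad v,w\in E,\qquad vM^{|X|}=0.$$

Then $v_Y(M_{YY})^{|X|}=0$, so $v_Y=0$.

Let $\xi_x$ be the probability that the chain started at $x$ is absorbed at $x^*$. We have $\widetilde\Gamma\xi=0$, and hence $M\xi=0$. Moreover, $\xi$ vanishes on all recurrent states other than $x^*$. It follows that

$$v_{x^*}=v\xi=f\xi\ge f_{x^*}>0.$$

Row $x^*$ of $B^s$ is zero. For every other recurrent state $x$ we have $M_{xx^*}=0$, so $B^s_{xx^*}=0$. Thus $(vB^s)_{x^*}=0$. Since $v\in E$ and $v_{x^*}>0$, the scalar in (8) is zero.

We have shown that $fB^s(q^*)\mathbf 1=0$ for all $f\in E$ and all $q^*\in Q_0$. The map $q\mapsto fB^s(q)\mathbf 1=\dot q_s$ is Lipschitz, uniformly over $f\in\Delta(X)$. The lemma follows. ∎

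### A.4 Proof of Lemma 3

By mollification, choose a smooth $\chi:\mathbb R^S\to[0,1]$ with $|\nabla\chi|=O(1/\delta)$ that vanishes within distance $\delta$ of $Q_0$ and equals $1$ beyond distance $3\delta$. If $Q_0$ is empty, take $\chi=1$ and regard distances to $Q_0$ as infinite.

The sets

$$Q_z^\delta=\{q\in Q:z(q)=z,\ \operatorname{dist}(q,Q_0)\ge\delta/2\},\qquad z\in Z,$$

are disjoint and, by continuity of the utilities, compact. Choose smooth functions $b_z:\mathbb R^S\to[0,1]$ with disjoint supports such that $b_z=1$ near $Q_z^\delta$. Set

$$\zeta_z^\delta=\chi b_z+\frac{1-\chi\sum_yb_y}{|Z|}.$$

Near any $q\in Q$ with $z(q)\in Z$, the function $\chi b_z$ coincides with $\chi$ if $z=z(q)$, and with $0$ otherwise. Since $Q_0$ is closed and null, the first assertion follows.

We also get $|\nabla\zeta_z^\delta|\le|\nabla\chi|$ almost surely. By Lemma 2,

$$\mathbb E|\dot q\cdot\nabla\zeta_z^\delta|\le C'\Pr[\operatorname{dist}(q,Q_0)\le3\delta]\longrightarrow0.\qquad∎$$

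### A.5 Proof of Lemma 4

(a) Suppose some stance $y\in Z$ separates two classes joined by a positive entry of $\lambda$. Almost surely on $\{z(q)=y\}$,

$$\dot f\cdot y=-2\sum_{\substack{t=(x,s),\ t'=(x',s')\\ y_x\ne y_{x'}}}\lambda_{tt'}\,p_t\,|u_x(q)|<0.$$

By (J3), choose $z'$ such that $m=m_{yz'}$ is nonzero with positive probability. Apply (6) to $\eta=\frac12(f\cdot y)^2\zeta_y^\delta(q)$. Note that $m\,(f\cdot y)=|m|\,|f\cdot y|$. Letting $\delta\to0$ and using Lemma 3, we obtain

$$0=\mathbb E\big[\,|m|\,|f\cdot y|\,\mathbf 1[z(q)=y]\;\dot f\cdot y\,\big].$$

By (J2), the event $\{m\ne0,\ z(q)=y\}$ has positive probability. The right side is therefore negative, a contradiction.

(b) By (a), $\dot f\cdot z=0$ for every $z\in Z$. Thus $V_\lambda\cdot\nabla(\beta G)=\beta\,V_\lambda\cdot\nabla G$ for every smooth function $\beta$ of the vector $(f\cdot z)_{z\in Z}$. Equation (6) gives

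$$\mathbb E[m_{zz'}\,\beta\,V_\lambda\cdot\nabla G]=0.$$

Smooth functions determine finite signed measures, so this identity extends to bounded Borel functions $\beta$ of the same vector. Take $\beta=m_{zz'}/\sum_{y,y'}m_{yy'}^2$, whose denominator is almost surely positive, and sum over $(z,z')$. ∎

### A.6 Proof of Theorem 1

**Step 1: A limiting rule.** Define

$$\operatorname{err}(K)=\sup_{f\in\Delta(X)}\int\big(1-K_{z(q)}(f\otimes q)\big)\,d\nu(q).$$

This function is convex and $\|\cdot\|_\infty$-continuous. By Lemma 3, the maps $p\mapsto\zeta^\delta(q)$ have error tending to $0$, and their values under $D_\lambda$ tend to $0$ for every undetectable $\lambda$. Mixing slightly with the uniform distribution and approximating in $C^1$ turns them into rules with the same properties.

Fix a small $\varepsilon>0$, and let $K$ be the rule given by Lemma 1.

**Step 2: Exact incentives in the poll.** Suppose for now that each class $x$ votes according to $z_x$ after announcement $z$. Let $N'$ be the tally of the other $n-1$ agents. For a polynomial map $H$ and $t=(x,s)$, define

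$$D^n_{tt'}(H)=n\,\mathbb E\Big[p_tu_t\sum_z\mathbf 1[N'\cdot z+z_x>0]\big(H_z^{[n]}(N'+e_{t'})-H_z^{[n]}(N'+e_t)\big)\Big].$$

If $H^{[n]}$ is the announcement rule, this is a positive multiple of type $t$'s gain from reporting $t'$ and then voting according to her true class. By (5), the law of large numbers, and the fact that $f\cdot z\ne0$ almost surely, $D^n_j(H)\to D_j(H)$ for every fixed $H$.

Let $(t,t')\in J_0$. By Lemma 4(a), the indicator above equals both $\mathbf 1[(N'+e_t)\cdot z>0]$ and $\mathbf 1[(N'+e_{t'})\cdot z>0]$. Put

$$G_n(p)=\mathbb E\Big[\sum_z\mathbf 1[N\cdot z>0]\,H_z^{[n]}(N)\ \Big|\ p\Big].$$

For every null $\lambda$, equation (3) and Lemma 4(b) give

$$\sum_j\lambda_jD_j^n(H)=\mathbb E[V_\lambda\cdot\nabla G_n]=0.\tag{9}$$

Let $W_0\subseteq\mathbb R^{J_0}$ be the image of the perturbations under $D_{J_0}=(D_j)_{j\in J_0}$. By summing null deviations, choose a null $\lambda^*$ with support $J_0$. If $c\in W_0^\perp$, then $c+a\lambda^*$ is null for large $a$. Hence the null deviations span $W_0^\perp$, and (9) shows that $D^n_{J_0}$ also takes values in $W_0$.

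Choose a finite-dimensional space $\mathcal V$ of perturbations that $D_{J_0}$ maps bijectively onto $W_0$. For large $n$, the map $D^n_{J_0}:\mathcal V\to W_0$ is also bijective, with uniformly bounded inverse. Since $D^n_{J_0}(K)\to0$, there are $P_n\in\mathcal V$ with $P_n\to0$ and

$$D^n_{J_0}(K+P_n)=0.$$

For $j\notin J_0$, we have $D^n_j(K+P_n)\to D_j(K)<0$.

Use $(K+P_n)^{[n]}$ as the announcement rule. Its coordinates sum to $1$ and, by (4), are positive for large $n$. No misreport followed by the prescribed vote is profitable.

**Step 3: Incentives in the vote.** Fix an agent's type $(x,s)$, any report by her, and the classes of all other agents. Let $\hat f$ be the empirical distribution of those classes. By (J2), the law $\nu'$ of $q$ given all $n$ classes satisfies $\kappa^{-2}\nu\le\nu'\le\kappa^2\nu$.

Let $r_z(q)$ be the probability of announcement $z$, given these data and $q$. The other agents' signals are independent draws from $q$, so the expected distance from $N/n$ to $\hat f\otimes q$ is $O(n^{-1/2})$. Thus $r_z(q)=K_z(\hat f\otimes q)+o(1)$, uniformly in all the data. For large $n$ this gives

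$$\int\big(1-r_{z(q)}(q)\big)\,d\nu<\varepsilon.$$

Since $|r_z(q)-\mathbf 1[z(q)=z]|\le1-r_{z(q)}(q)$, it follows that

$$z_x\int u_x(q)\,q_s\,r_z(q)\,d\nu'\ \ge\ \kappa^{-2}\int_{\{z(q)=z\}}|u_x|\,q_s\,d\nu-\kappa^2\varepsilon\sup|u_x|.$$

The integral on the right is positive, and there are finitely many triples $(x,s,z)$. So the right side is always positive once $\varepsilon$ is small enough.

The left side is a positive multiple of the agent's conditional expected advantage from the alternative indicated by $z_x$. She therefore strictly prefers that alternative for every profile of the other agents' classes. Averaging over all profiles shows that the prescribed vote is sincere. Averaging over the profiles at which she is pivotal shows that it is optimal. This holds after every report, so together with Step 2 it proves sequential equilibrium.

**Step 4: Fidelity.** By (J2), the announcement differs from $z(q)$ with probability at most $\kappa\varepsilon+o(1)$. The margin $N\cdot z(q)$ has the sign of $f\cdot z(q)$ with probability tending to $1$. The fidelity is thus at least $1-\kappa\varepsilon-o(1)$. Letting $\varepsilon$ decrease sufficiently slowly with $n$ completes the proof. ∎

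### A.7 Proof of Theorem 2

By Steps 2 and 3 above, it suffices to show that every null $\lambda$ is zero.

By Lemma 4(a), $\lambda$ never changes a class. Thus $\Lambda$ is block diagonal, with one Markov generator $\Lambda_x$ on $S$ for each class $x$. Equation (7) becomes $\dot q=u_x(q)\,q\Lambda_x$ for every $x$.

Apply Lemma 4(b) to $G=\eta(q)\sum_zz_x\zeta_z^\delta(q)$ and let $\delta\to0$. By Lemma 3,

$$\mathbb E\big[|u_x(q)|\,(q\Lambda_x)\cdot\nabla\eta(q)\big]=0\quad\text{for every smooth }\eta.$$

Take $\eta_\tau(q)=|q\Lambda_xe^{\tau\Lambda_x}|^2$. Since $\partial_\tau\eta_\tau=(q\Lambda_x)\cdot\nabla\eta_\tau$, the quantity $\mathbb E[|u_x|\eta_\tau]$ is constant in $\tau$. For a finite Markov generator, $\Lambda_xe^{\tau\Lambda_x}\to0$ as $\tau\to\infty$. The constant is therefore zero, and $q\Lambda_x=0$ almost surely.

So almost every $q$ is a strictly positive stationary distribution of $\Lambda_x$, and all states of this chain are recurrent. A positive rate from $s$ to $s'$ would put both signals in one closed communicating class. There the stationary vector is unique up to scale, so $q_s/q_{s'}$ would be almost surely constant. This is excluded, so $\lambda=0$. ∎

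### A.8 Proof of Theorem 3

Let $a(p)=\mathbf 1[p\cdot z(p)>0]$.

**Necessity.** Fix an equilibrium, and let $g(t_1,\dots,t_n)$ be its probability of choosing $\mathbf A$. The polynomial $G=\mathbb E[g\mid p]$ takes values in $[0,1]$ on the simplex, and the fidelity is $1-\mathbb E|G-a|$.

An agent of type $t$ can imitate her own strategy for type $t'$. Summing the resulting inequalities over agents and using (3) gives

$$L_j(G)\le0\quad\text{for all }j\in J.\tag{10}$$

Suppose such polynomials $G_n$ converge to $a$ in $L^1(\pi)$, and let $\lambda$ be undetectable. Write $\sigma_\lambda=\rho\pi+\sigma^+-\sigma^-$, where $\sigma^\pm$ are nonnegative measures carried by disjoint $\pi$-null Borel sets $S^\pm$. Set $\mathcal A=(\{a=1\}\setminus S^+)\cup S^-$. Since the $G_n$ lie in $[0,1]$ and $\rho\in L^1(\pi)$,

$$\sigma_\lambda(\mathcal A)=\int a\rho\,d\pi-\sigma^-(S^-)\le\liminf_n\int G_n\,d\sigma_\lambda\le0.$$

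**Sufficiency.** Given an undetectable $\lambda$ and its set $\mathcal A$, approximate $\mathbf 1_{\mathcal A}$ in $L^1(\pi+|\sigma_\lambda|)$ by polynomials $G^r$ with values in $(0,1)$ on the simplex. Then $\mathbb E|G^r-a|\to0$ and $L_\lambda(G^r)\to\sigma_\lambda(\mathcal A)\le0$.

Apply Lemma 1 to rules $(G,1-G)$, with functionals $L_j(G)$ and error $\mathbb E|G-a|$. For every $\varepsilon$ we obtain a polynomial $0<G<1$ that satisfies (10) and has error below $\varepsilon$.

For large $n$, ask for types and choose $\mathbf A$ with probability $G^{[n]}(N)$. This is a probability by (4). Truthful reporting is an equilibrium by (3), and its fidelity exceeds $1-\varepsilon$. Let $\varepsilon\to0$ slowly. ∎

### A.9 Proof of Proposition 2

In both examples, the state $\omega$ has density $\phi$ proportional to $e^{-\beta|\omega-\omega_0|}$ on a fixed interval centered at $\omega_0$. The informed majority decision is $\mathbf A$ exactly when $\omega>\omega_0$.

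(a) Take $\omega\in[\frac14,\frac34]$ and $\omega_0=\frac12$. The types are $Fh,Fl,U,C$, with

$$p=\tfrac13(\omega,\,1-\omega,\,1,\,1),\qquad u_F=1,\quad u_U=-1,\quad u_C=\omega-\tfrac12.$$

Put weight $1$ on the lie $Fl\to Fh$. Then $V_\lambda=(1-\omega)\,dp/d\omega$.

(b) Take $\omega\in[\frac14,\frac5{12}]$ and $\omega_0=\frac13$. The classes are $F,C$ and the signals are $h,l$, with

$$q_h=\omega,\qquad f_F=\frac1{9\omega}<\frac12,\qquad u_F=1,\qquad u_C=\frac{9\omega^2-1}{9\omega-1}.$$

Extend $u_C$ by constants outside the interval. Put weight $1$ on each of $Fl\to Ch$ and $Cl\to Ch$. The $Fh$, $Fl$, and $Ch$ coordinates of $V_\lambda$ are $0$, $-(1-\omega)/(9\omega)$, and $\omega(1-\omega)$. All four coordinates sum to zero, so $V_\lambda=\omega(1-\omega)\,dp/d\omega$.

In both cases $V_\lambda=\psi(\omega)\,dp/d\omega$, with $\psi$ smooth and positive. Let $g(\omega)\in[0,1]$ be the probability of $\mathbf A$ in any equilibrium. By (10) and integration by parts,

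$$0\ge\mathbb E[\psi g']=\big[\psi\phi g\big]_{\rm endpoints}-\mathbb E[\psi'g]+\beta\,\mathbb E[\psi g\operatorname{sgn}(\omega-\omega_0)].$$

The first two terms on the right are bounded independently of $\beta$ and $g$. Also, $\mathbb E|\psi(\omega)-\psi(\omega_0)|=O(1/\beta)$. Hence $\mathbb E[g\operatorname{sgn}(\omega-\omega_0)]\le C/\beta$ for an absolute constant $C$. The fidelity equals $\frac12+\mathbb E[g\operatorname{sgn}(\omega-\omega_0)]$, so it suffices to take $\beta\ge C/\gamma$. ∎

### A.10 Proof of Theorem 4

Fix a small $\varepsilon>0$. By (3), the mechanism in (ii) gives a polynomial at which every $L_j$ is negative. Take an equilibrium polynomial of high fidelity, which satisfies (10), and mix in small amounts of that polynomial and of the constant $\frac12$. This gives a polynomial $0<G<1$ with $\mathbb E|G-a|<\varepsilon$ and $L_j(G)<0$ for all $j$.

Let $\hat z(N)$ be a most likely stance given the tally $N$. The infinite sequence of types determines $p$, so martingale convergence gives $\Pr[\hat z(N)=z(p)]\to1$.

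Call $N$ *contested* if $N\cdot z\ge3$ and $N\cdot z'\le-3$ for some $z,z'\in Z$. By (i), compactness of the support, and Hoeffding's inequality, the tally is contested with probability $1-e^{-\Omega(n)}$, even if one agent lies. Define the announcement as follows.

- If $N$ is contested, draw a target alternative, equal to $\mathbf A$ with probability $G^{[n]}(N)$. Announce a stance under which the target wins by a margin of at least $3$, using $\hat z(N)$ whenever it qualifies.
- Otherwise, announce $N$ itself.

The announcement equals $z(p)$ with probability at least $1-\varepsilon-o(1)$. Each of the finitely many numbers $\mathbb E\big[p_t|u_t|\mathbf 1[z(p)=z]\big]$ is positive. So for small $\varepsilon$ and large $n$, a truthful agent of type $t$ sincerely votes according to $z_t$ after announcement $z$.

One agent's report and vote can make the actual margin differ from $N\cdot z$ by at most $2$. After a stance is announced, the target therefore wins and nobody is pivotal. After $N$ is announced, an agent knows the tally of the others' types, and hence their vote totals. Being pivotal then conveys no further information. Sincere voting is optimal in both cases.

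Finally, by (3), type $t$'s gain from reporting $t'$ and then voting in any way, multiplied by the probability of type $t$, is

$$\frac1nL_{tt'}(G)+O(e^{-cn})$$

for some $c>0$. This is negative for large $n$. The profile is therefore a sequential equilibrium with fidelity at least $1-\varepsilon-o(1)$. Let $\varepsilon\to0$ slowly. ∎
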